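\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aho}{a_{\rm ho}}
\begin{document}

\title{Entropy, lifetime and collapse of a Bose-Einstein condensate in an isolated gas with attractive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the temperature dependence of the critical number for collapse of an isolated, trapped Bose gas from its $N$-body Hamiltonian. We work in a limit of weak attraction and slowly shrinking interaction range, in which the thermal cloud far outnumbers the condensate. The entropy at fixed energy, atom number and density profile is obtained explicitly. Its nonzero strict local maxima are shown to be condensates which survive for exponentially long times under the exact dynamics. The critical number decreases strictly with temperature, from the Gross-Pitaevskii value to zero at $k_BT_*=1.395\,\hbar\omega(\aho/|a|)^{1/2}$, and is reached before the $l=0$ mode goes soft. Near the threshold the heat capacity of the whole gas is negative.
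\end{abstract}

\maketitle

Mean field theory explains why a trapped condensate with negative scattering length $a$, such as $^7$Li \cite{rice}, can hold only a limited number of atoms. At zero temperature the Gross-Pitaevskii equation (GPE) loses its stable solution at $N_c\simeq0.575\,\aho/|a|$, where $\aho$ is the oscillator length, and the $l=0$ mode goes soft there \cite{ruprecht}. Hartree-Fock calculations give a slow decrease of $N_c$ with temperature \cite{houbiers,bergeman}. Davis, Hutchinson and Zaremba \cite{davis} found a faster one from the Hartree-Fock Bogoliubov (HFB) equations in the Popov approximation, amounting to 17\% at 400 nK in a 150 Hz trap. Pozzi {\it et al.} \cite{pozzi} suggested that no condensate exists above some temperature. Mueller and Baym \cite{mueller} estimated that temperature in the random phase approximation. Their value is proportional to $1/|a|$ and is 7.5 $\mu$K for lithium.

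These treatments leave two questions open. The first concerns the exchange of atoms with the thermal cloud. The chemical potential of an attractive condensate falls as it grows, so a condensate that is mechanically stable may still draw in atoms until it collapses. Houbiers and Stoof \cite{houbiers} conjectured a criterion based on the free energy at fixed total number, by analogy with neutron stars. A trapped gas has no heat bath, however, and for attractive forces an isolated system need not behave like one held at fixed temperature \cite{inequiv}.

The second question is whether the many-body system has such long-lived states at all. Each calculation above closes the equations by an approximation, and Ref.~\cite{davis} also assumes that no pairing occurs. Rigorous work at comparable temperatures covers trapped repulsive gases \cite{seiringer}, large deviations of the ideal gas \cite{deuchert}, and grand canonical states of an attractive gas on a torus with a fixed interaction \cite{lu}. We know of none that gives a collapse threshold for the isolated gas.

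Here we answer both questions in a weak coupling limit, without a closure approximation. We show that a mechanically stable condensate of $N_0$ atoms, with GPE chemical potential $\mu$, is metastable in an isolated gas when
\begin{equation}
-\frac{dN_0}{d\mu}>\kappa\,\frac{(k_BT)^2}{(\hbar\omega)^3},\qquad
\kappa=\zeta_2-\frac{3\zeta_3^2}{4\zeta_4}=0.6437,
\label{criterion}
\end{equation}
and that it has no entropy barrier when the inequality is reversed. Here $\zeta_n=\zeta(n)$. The constant $\kappa$ is the one that Navez {\it et al.} \cite{navez} found in the microcanonical condensate fluctuations of the ideal gas.

We use oscillator units with $k_B=1$, and write $\epsilon=|a|/\aho$. The one-body Hamiltonian $h=(-\nabla^2+r^2-3)/2$ has levels $j=0,1,\dots$ with degeneracies $d_j=(j+1)(j+2)/2$. The $N$ bosons are governed by
\begin{equation}
H=H_{\rm id}-4\pi\epsilon\sum_{i<i'}v(\bfr_i-\bfr_{i'})-C_t,\qquad H_{\rm id}=\sum_ih_i ,
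\label{H}
\end{equation}
where the constant $C_t$ is fixed below. We take $v=u*u$ and $u(\bfr)=b^{-3}u_1(\bfr/b)$, with $u_1\ge0$ smooth, even, compactly supported and of unit integral. The limit considered is
\begin{equation}
t\to\infty,\qquad \epsilon=\theta/t^2,\qquad b\to0,\qquad b^5t\to\infty ,
\label{limit}
\end{equation}
with $\theta>0$ fixed. The parameter $t$ will be the temperature to leading order. Since $\epsilon\ll b$, the scattering length is $-\epsilon$ to leading order.

Our reference is the saturated ideal cloud, in which each state with $j\ge1$ holds $(e^{j/t}-1)^{-1}$ atoms on average. Its number, energy, entropy and density are $\bar N\simeq\zeta_3t^3$, $\bar E$, $\bar S$ and $\bar n(\bfr)$. A condensate near collapse holds of order $1/\epsilon\sim t^2$ atoms. We therefore fix real numbers $x$ and $z$ and put
\[
N=\lfloor\bar N+xt^2\rfloor,\qquad E=\bar E+zt^3,\qquad S_0=\bar S+zt^2 .
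\]
The order parameter is the excess density,
\[
\xi=t^{-2}\,u*(\hat n-\bar n),\qquad \hat n=\sum_i\delta(\bfr-\bfr_i).
\]
This is a function of the atomic positions with values in $L^2(\mathbb R^3)$. Its $L^2$ norm $\|\xi\|$ is bounded by a power of $t$. Choosing $C_t=2\pi\epsilon[Nv(0)-\|u*\bar n\|^2]$ gives the identity
\begin{equation}
H=H_{\rm id}-W-2\pi\theta t^2\|\xi\|^2,\qquad W=\int w\,(\hat n-\bar n),\qquad w=4\pi\epsilon\,v*\bar n .
\label{split}
\end{equation}

For $\rho\in L^2$ let $m=\int\rho$ and $\cE(\rho)=\langle\sqrt\rho,h\sqrt\rho\rangle$. We set $\cE=\infty$ unless $\rho\ge0$ and $\sqrt\rho$ lies in the form domain of $h$. With $c=\zeta_3/4\zeta_4$, define
\begin{equation}
J(\rho)=\cE(\rho)-2\pi\theta\|\rho\|^2+\frac{(x-cz-m)^2}{2\kappa}+\frac{z^2}{24\zeta_4}.
\label{J}
\end{equation}
We shall prove the following two statements, and then determine the local minima of $J$.

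(I) {\it Let $S_\delta(\rho)$ be the supremum of $-\Tr\Gamma\ln\Gamma$ over $N$-boson states with $\langle H\rangle\le E$ and $\langle\|\xi-\rho\|^2\rangle\le\delta^2$. If $\cE(\rho)<\infty$, then}
\begin{equation}
S_\delta(\rho)=S_0-t\,[J(\rho)+o(1)]
\label{entropy}
\end{equation}
{\it as $t\to\infty$ and then $\delta\to0$.}

(II) {\it Suppose that $J(\rho)>J(\rho_*)$ for $0<\|\rho-\rho_*\|\le\Delta$, and let $0<B<\min_{\|\rho-\rho_*\|=\Delta}J(\rho)-J(\rho_*)$. There are energies $E_t=E+o(t^3)$ and $N$-boson states $\Gamma$ with entropy at least $S_0+(E_t-E)/t-tJ(\rho_*)-o(t)$, such that}
\begin{equation}
\langle(H-E_t)^2\rangle\le1,\qquad \langle\|\xi-\rho_*\|^2\rangle\to0,\qquad
t^{-2}\Big\langle\sum_iA_i\Big\rangle\to\langle\sqrt{\rho_*},A\sqrt{\rho_*}\rangle
\label{bec}
\end{equation}
{\it for every one-body operator $A$ acting on finitely many levels. For large $t$ and all times $\tau$, in trace norm,}
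\begin{equation}
\|e^{-iH\tau}\Gamma e^{iH\tau}-\Gamma\|_1\le|\tau|\,e^{-Bt/2}.
\label{life}
\end{equation}

The last limit in Eq.~(\ref{bec}) says that the excess density is an ordinary condensate of $N_0\simeq mt^2$ atoms with wavefunction proportional to $\sqrt{\rho_*}$. No assumption about pairing enters.

Both statements follow from an asymptotic formula for partition functions. Let $\beta=\beta_\alpha=1/t+\alpha/t^2$ and
\[
R_\alpha(y)=\frac{(y+3\zeta_3\alpha)^2}{2\zeta_2}-6\zeta_4\alpha^2-z\alpha,\qquad
I_\alpha(\rho)=\cE(\rho)+R_\alpha(x-m).
\]
Completing the square in $\alpha$ gives, for some $\alpha_\rho$,
\begin{equation}
I_\alpha(\rho)-2\pi\theta\|\rho\|^2=J(\rho)-c_*(\alpha-\alpha_\rho)^2,\qquad c_*=6\zeta_4\kappa/\zeta_2>0 .
\label{square}
\end{equation}
The form domain of $h$ embeds compactly in $L^2\cap L^4$, so the sets $\{I_\alpha\le{\rm const}\}$ are compact in $L^2$. For bounded Lipschitz functions $U$ and $F$ on $L^2$, put $H[U]=H_{\rm id}-W+t^2U(\xi)$. The formula is
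\begin{equation}
Z_\alpha(U,F)\equiv\Tr\big[e^{-\beta(H[U]-E)}e^{-tF(\xi)}\big]
=\exp\big\{S_0-t\min(I_\alpha+U+F)+o(t)\big\}.
\label{master}
\end{equation}
All estimates below are uniform for bounded $\alpha$.

We first reduce Eq.~(\ref{master}) to a statement about the ideal gas. Let $V$ and $X$ be bounded, symmetric, Lipschitz functions of the positions, and let $H'=H_{\rm id}+V$. Then
\begin{equation}
\Tr e^{-\beta H'+X}\le\Tr\big[e^{-\beta H'}e^{X}\big]\le e^{\beta\|\nabla X\|_\infty^2/2}\,\Tr e^{-\beta H'+X},
\label{GT}
\end{equation}
where $\nabla$ is the $3N$-dimensional gradient. The first inequality is that of Golden and Thompson \cite{simon}.

To prove the second, put $H''=H'-X/\beta$. The Feynman-Kac formula writes $\Tr e^{-\beta H''}$ as the mass of a positive measure on paths ${\bf R}(s)$ which close up to a permutation. The middle member of Eq.~(\ref{GT}) is the integral of $\exp[X({\bf R}(0))-\beta^{-1}\int_0^\beta X({\bf R}(s))ds]$ against this measure. By Jensen's inequality it is at most
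\[
\beta^{-1}\int_0^\beta ds\,\Tr\big[T_s\,e^{-(\beta-s)H''}\big],\qquad T_s=e^Xe^{-sH''}e^{-X}.
\]
As in Davies' method \cite{davies}, $f=T_sf_0$ obeys
\[
\frac{d}{ds}\|f\|^2=-2\langle f,H''f\rangle+\langle f,|\nabla X|^2f\rangle .
\]
Apply this to the $n$th exterior power of $T_s$. It shows that the product of the $n$ largest singular values of $T_s$ is at most the corresponding product for $e^{s\|\nabla X\|_\infty^2/2}e^{-sH''}$. Since this holds for every $n$, the Schatten norms are ordered in the same way \cite{simon}. H\"older's inequality with exponents $\beta/s$ and $\beta/(\beta-s)$ completes the proof.

We use Eq.~(\ref{GT}) first with $X=-tF$, and then with $V=0$ and $X=\beta W-\beta t^2U-tF$. In both cases $|\nabla_iX|\le Cb^{-5/2}/t$, because $\|\nabla u\|\le Cb^{-5/2}$ and $\bar n\le Ct^{3/2}$, as shown below. Hence $\beta\|\nabla X\|_\infty^2\le Cb^{-5}=o(t)$, and the exponentials may be separated at no cost. It remains to show, for bounded Lipschitz $G$, that
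\begin{multline}
\ln\Tr\big[e^{-\beta(H_{\rm id}+\sum_iA_i-E)}e^{\beta W-tG(\xi)}\big]\\
=S_0-t\min_\phi\big\{\langle\phi,(h+A)\phi\rangle+R_\alpha(x-\|\phi\|^2)+G(|\phi|^2)\big\}+o(t).
\label{ideal}
\end{multline}
The case $A=0$ gives Eq.~(\ref{master}), since $\langle\phi,h\phi\rangle\ge\cE(|\phi|^2)$ with equality for $\phi\ge0$. For later use we allow any Hermitian $A$ which acts on finitely many levels and has $\|A\|\le1/2$.

Let $\gamma=(e^{\beta(h+A)+1/t}-1)^{-1}$. The grand canonical ideal gas with this density matrix is a Gaussian mixture of coherent states. Its positions are therefore obtained by drawing a complex Gaussian field $\psi$ with covariance $\gamma$, and then a Poisson process of intensity $|\psi|^2$ \cite{glauber}. This representation is also used in Ref.~\cite{lu}. If $\cN$ is the number of points and $g$ is any function of them, then
\begin{equation}
\Tr\big[e^{-\beta(H_{\rm id}+\sum_iA_i)}g\big]=e^{N/t}\det(1+\gamma)\;\EE[g;\,\cN=N].
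\label{cox}
\end{equation}
We need the bounds
\begin{gather}
\|\gamma\|\le Ct,\qquad \Tr\gamma+\Tr\gamma^2\le Ct^3,\qquad \gamma(\bfr,\bfr)+\bar n(\bfr)\le Ct^{3/2},\nonumber\\
|\gamma(\bfr,\bfr)-\bar n(\bfr)|\le Ct,\qquad \int|\gamma(\bfr,\bfr)-\bar n(\bfr)|\le Ct^2 .
\label{bounds}
\end{gather}
The first line follows from the level sums and the Mehler bound $e^{-sh}(\bfr,\bfr)\le[\pi(1-e^{-2s})]^{-3/2}$. For the second, the two occupations of a state in level $j$ differ by at most $Ct(j+1)^{-2}e^{-j/2t}$, and the Mehler bound shows that $(h+1)^{-2}$ has a bounded diagonal. The finitely many levels on which $A$ acts contribute $O(t)$.

We begin by dropping $W$ and replacing $\xi$ by a field of low modes. Let $P$ project on the levels $j\le K$, with $K$ large and fixed, and put $\phi=P\psi/t$ and $\chi=(1-P)\psi/t$. Let $\Omega(n)$ be the partition function of $n$ ideal bosons in the levels $j>K$. For $\nu<K$, Taylor's theorem gives
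\begin{align}
\ln\sum_ne^{\nu n/t}\Omega(n)&=-\sum_{j>K}d_j\ln(1-e^{-\beta j+\nu/t})\nonumber\\
&=\bar S-\beta\bar E+\frac{\nu\bar N}{t}+\frac t2\big(\zeta_2\nu^2-6\zeta_3\alpha\nu+12\zeta_4\alpha^2\big)+o(t).
\label{gen}
\end{align}
The three coefficients are the integrals of $\frac12s^{2+p}e^s(e^s-1)^{-2}$ for $p=0,1,2$. It follows that
\begin{equation}
\ln\Omega(\bar N+yt^2)=S_0-\beta E-tR_\alpha(y)+o(t),
\label{local}
\end{equation}
locally uniformly for $y\le x+1$ once $K$ is large.

Indeed, the upper bound in Eq.~(\ref{local}) comes from keeping one term of Eq.~(\ref{gen}), with $\nu=(y+3\zeta_3\alpha)/\zeta_2$. For this $\nu$ the weights $e^{\nu n/t}\Omega(n)$ have mean $\bar N+yt^2+o(t^2)$ and variance $O(t^3)$. The lower bound therefore holds at some $n$ within $o(t^2)$ of the required value. Finally $\ln\Omega(n)$ is concave, because $\Omega$ is a convolution of geometric sequences, and interpolation between two such values of $n$ gives the lower bound at every point.

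Equation (\ref{gen}) also shows that the prefactor in Eq.~(\ref{cox}) is $\exp[S_0-\beta E+O(t)]$. Events of probability $e^{-Mt}$ can thus be neglected when $M$ is large. The finite-dimensional variable $\phi$ has density $\exp[-t\langle\phi,(h+A+1)\phi\rangle+o(t)]$ on bounded sets, and large $\phi$ is negligible. Given $\phi$, the number $\cN$ is distributed as the sum of two independent terms. One is Poisson with mean $t^2\|\phi\|^2$, and equals its mean to within $o(t^2)$ outside a negligible event. The other has weights $e^{-n/t}\Omega(n)$. By Eqs.~(\ref{cox}) and (\ref{local}), the total weight of $\phi$ is
\[
\exp\big\{S_0-\beta E-t\big[\langle\phi,(h+A)\phi\rangle+R_\alpha(x-\|\phi\|^2)\big]+o(t)\big\}.
\]
Laplace's method now gives Eq.~(\ref{ideal}) with $W$ omitted, $\xi$ replaced by $|\phi|^2$, and the minimum restricted to the range of $P$. That minimum tends to the unrestricted one as $K\to\infty$.

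To justify the replacement we show that, for every $M$,
\begin{equation}
\big\|\xi-|\phi|^2\big\|\le C_MK^{-1/8}+o(1)
\label{approx}
\end{equation}
on the event $\cN=N$, apart from a set of probability $O(e^{-Mt})$. Here $C_M$ does not depend on $K$. Wick's theorem and Eq.~(\ref{bounds}) give
\[
\EE\|\chi\|_4^4\le Ct^{1/2},\qquad \EE\|\chi\|_8^8\le Ct^{-1/2},\qquad
\EE\big\|u*(|\chi|^2-\EE|\chi|^2)\big\|^2\le\frac{v(0)\Tr\gamma^2}{t^4}\le\frac{C}{b^3t}.
\]
The set $\mathcal G$ on which all three quantities are at most six times these bounds has probability at least $1/2$. The Gaussian isoperimetric inequality \cite{borell} then states that, with probability at least $1-e^{-Mt}$, we can write $\chi=\chi'+\eta$ with $\chi'\in\mathcal G$, $P\eta=0$ and $t^2\langle\eta,\gamma^{-1}\eta\rangle\le Mt$. The last condition implies $\langle\eta,(h+1)\eta\rangle\le2M$, and hence
\[
\|\eta\|_4^2\le C\|\eta\|^{1/2}\|\nabla\eta\|^{3/2}\le CMK^{-1/4}.
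\]
We also have $\langle\phi,(h+1)\phi\rangle\le CM$ outside a set of probability $e^{-Mt}$. Now expand
\[
|\psi|^2/t^2=|\phi|^2+|\chi'|^2+2\,{\rm Re}\,\bar\chi'(\phi+\eta)+2\,{\rm Re}\,\bar\phi\eta+|\eta|^2 .
\]
The third term has norm at most $2\|\chi'\|_8\|\phi+\eta\|_{8/3}\to0$. The last two have norm at most $C_MK^{-1/8}$. The second, convolved with $u$, differs from $u*\bar n/t^2$ by $o(1)$, by the definition of $\mathcal G$ and Eq.~(\ref{bounds}). Also $u*|\phi|^2\to|\phi|^2$ uniformly for bounded $\phi$. This proves Eq.~(\ref{approx}) with $|\psi|^2$ in place of $\hat n$, and shows as well that $\|\psi\|_4^2\le C_Mt^{9/4}$.

The difference between $\hat n$ and $|\psi|^2$ is shot noise. Given $\psi$, the event $\cN=N$ has probability below $e^{-Mt}$ unless $|\|\psi\|^2-N|\le C_Mt^2$. We may therefore replace $|\psi|^2$ by $p=N|\psi|^2/\|\psi\|^2$, with an $L^2$ error $O(t^{5/4})$. Given $\psi$ and $\cN=N$, the positions are independent with density $p/N$. Thus
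\[
Y=\|u*(\hat n-p)\|=\sup_{\|f\|\le1}\sum_i\big[(u*f)(\bfr_i)-\EE(u*f)(\bfr_i)\big]
\]
is a supremum of sums of independent centred variables. If each term is bounded by $D$ and each sum has variance at most $V_Y$, Talagrand's inequality in Bousquet's form \cite{bousquet} states that
\[
Y\le\EE Y+\sqrt{2s(V_Y+2D\,\EE Y)}+sD/3
\]
with probability at least $1-e^{-s}$. Here $D=2\|u\|\le Cb^{-3/2}$ and $\EE Y\le\sqrt N\|u\|$. We may take $V_Y=C\|\psi\|_4^2\|u\|_{4/3}^2\le C_Mt^{9/4}b^{-3/2}$. With $s=Mt$ and $b\gg t^{-1/5}$ every term is $o(t^2)$, which proves Eq.~(\ref{approx}).

It remains to restore $W$. By Eq.~(\ref{bounds}), $\beta w\le Ct^{-3/2}$. For real $\lambda$ and $g=e^{\lambda\beta w}-1$, the operator $\gamma^{1/2}g\gamma^{1/2}$ has norm $O(t^{-1/2})$. Therefore
\begin{align*}
\ln\EE\,e^{\lambda\beta W}&=-\ln\det(1-\gamma^{1/2}g\gamma^{1/2})-\lambda\beta\int w\bar n\\
&\le\lambda\beta\int w\,[\gamma(\bfr,\bfr)-\bar n]+C_\lambda t^{-3}(\Tr\gamma+\Tr\gamma^2)\le C_\lambda t^{1/2}.
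\end{align*}
As $\lambda$ is arbitrary, H\"older's inequality with one exponent close to one shows that inserting or removing $e^{\beta W}$ changes the logarithm in Eq.~(\ref{ideal}) by $o(t)$. This completes the proof of Eqs.~(\ref{ideal}) and (\ref{master}).

We turn to the entropy (I). Let $F_\rho(\xi)=\Lambda\min(\|\xi-\rho\|,1)$. By compactness, $\min(I_\alpha+F_\rho)$ increases to $I_\alpha(\rho)$ as $\Lambda\to\infty$. For any state allowed in (I), the Gibbs variational principle and Eq.~(\ref{split}) give
\begin{align*}
-\Tr\Gamma\ln\Gamma&\le\beta\langle H[F_\rho]-E\rangle+\ln Z_\alpha(F_\rho,0)\\
&\le S_0+t\big[2\pi\theta(\|\rho\|+\delta)^2+\Lambda\delta-\min(I_\alpha+F_\rho)\big]+o(t).
\end{align*}
Let $\delta\to0$, then $\Lambda\to\infty$, and take $\alpha=\alpha_\rho$. This is the upper bound in Eq.~(\ref{entropy}).

For the lower bound we use the states $\Gamma_\alpha\propto e^{-\beta_\alpha H[F_\rho]}$. The function $t^{-1}[\ln Z_\alpha(F_\rho,0)-S_0]$ is convex in $\alpha$, with derivative $(E-\langle H[F_\rho]\rangle)/t^3$. For large $t$ and $\Lambda$ it is close to the convex parabola $-I_\alpha(\rho)$. For a suitable $\alpha_0$, the derivative therefore has opposite signs at $\pm\alpha_0$ and is bounded away from zero there.

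Choose $C_0$ such that $I_\alpha\ge-C_0$ everywhere and $I_\alpha(\rho)\le C_0$, for $|\alpha|\le\alpha_0$. Equation (\ref{master}) gives $\langle e^{tF_\rho/2}\rangle\le e^{2C_0t+o(t)}$. For $\delta<1$ and $\Lambda>8C_0/\delta$, the event $\|\xi-\rho\|>\delta/2$ is then exponentially unlikely. Consequently $\langle\|\xi-\rho\|^2\rangle\le\delta^2$ and $\langle H[F_\rho]-H\rangle=O(t^2)$. By continuity there is an $\alpha$ in $[-\alpha_0,\alpha_0]$ with $\langle H\rangle=E$. The entropy of that state is
\[
\beta\langle H[F_\rho]-E\rangle+\ln Z_\alpha(F_\rho,0)\ge S_0+t\big[2\pi\theta\langle\|\xi\|^2\rangle-I_\alpha(\rho)\big]-o(t).
\]
By Eq.~(\ref{square}) this is at least $S_0-t[J(\rho)+O(\delta)]-o(t)$, which proves (I).

For the lifetime (II) we use the familiar device of altering the Hamiltonian beyond the barrier \cite{helffer}. Let $\mathcal B$ be the closed ball of radius $\Delta$ about $\rho_*$, and put
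\[
U(\xi)=-2\pi\theta\min(\|\xi\|,\|\rho_*\|+\Delta)^2+\Lambda_0\min({\rm dist}(\xi,\mathcal B),1).
\]
Then $H[U]=H$ wherever $\xi\in\mathcal B$, and $J_U=\max_\alpha I_\alpha+U$ equals $J$ on $\mathcal B$. By compactness we can fix $\Lambda_0$ and $B'>B$ such that $J_U\ge J(\rho_*)+B'$ for $\|\rho-\rho_*\|\ge\Delta$.

We next select an energy shell of $H[U]$. Write $\alpha_*=\alpha_{\rho_*}$, and consider the positive measure on energies
\[
e^{-\beta_{\alpha_*}(\lambda-E)}\,\Tr\big[{\bf 1}(H[U]\in d\lambda)\,e^{-tF_{\rho_*}}\big].
\]
Its mass is $Z_{\alpha_*}(U,F_{\rho_*})\ge\exp[S_0-tJ(\rho_*)-o(t)]$. For $s>0$, the mass of the region $\pm(\lambda-E)>\delta t^3$ is at most $e^{-s\delta t}Z_{\alpha_*\mp s}(U,F_{\rho_*})$. Take $s=\delta/2c_*$ and $\Lambda$ large. Equations (\ref{square}) and (\ref{master}) then show that both regions carry an exponentially small fraction of the total.

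Some unit interval, centred at an energy $E_t$ within $\delta t^3$ of $E$, therefore carries a fraction at least of order $t^{-3}$. Let $\Pi$ be its spectral projector, and let $\delta\to0$ sufficiently slowly with $t$. Since $e^{-tF_{\rho_*}}\le1$,
\begin{equation}
\ln\Tr\Pi\ge S_0+(E_t-E)/t-tJ(\rho_*)-o(t).
\label{dim}
\end{equation}
The state in (II) is $\Gamma=\Pi/\Tr\Pi$.

For each fixed $\alpha$, Eq.~(\ref{dim}) gives the operator inequality $\Gamma\le e^{-S_0+tJ(\rho_*)+o(t)}e^{-\beta_\alpha(H[U]-E)}$. Hence
\begin{equation}
\langle e^{-tF}\rangle\le\exp\big\{t\,[J(\rho_*)-\min(I_\alpha+U+F)]+o(t)\big\}.
\label{tail}
\end{equation}
Let $\mathcal C$ be a closed set and let $\ell<\inf_{\mathcal C}J_U$. The set $\mathcal D=\{I_0+U\le\ell\}$ is compact. Each point of $\mathcal C\cap\mathcal D$ is the centre of a ball on which $I_\alpha+U>\ell$ for a single $\alpha$. Finitely many of these balls, with their radii halved, cover $\mathcal C\cap\mathcal D$. The rest of $\mathcal C$ lies at a positive distance from $\mathcal D$, and there we use $\alpha=0$. Apply Eq.~(\ref{tail}) to each piece, with an $F\ge0$ that vanishes on the piece and rises steeply away from it. The result is
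\[
{\rm Prob}(\xi\in\mathcal C)\le\exp\{-t\,[\ell-J(\rho_*)]+o(t)\}.
\]

It follows that $\xi\to\rho_*$ in mean square, and that ${\rm Prob}(\xi\notin\mathcal B)\le e^{-B't+o(t)}$. The difference $H-H[U]$ vanishes for $\xi\in\mathcal B$ and is bounded by a power of $t$. Since $\Gamma$ commutes with $H[U]$,
\[
\|[H,\Gamma]\|_1\le2\,\langle(H-H[U])^2\rangle^{1/2}\le e^{-Bt/2}
\]
for large $t$. Integration in time gives Eq.~(\ref{life}). The same estimate gives the bound on the energy spread.

To identify the condensate, apply the Gibbs variational principle to $\Gamma$ with the operator $H[U+F_{\rho_*}]+s\sum_iA_i$ at $\alpha=\alpha_*$, for Hermitian $A$ and small $s>0$. Bound the partition function by the Golden-Thompson inequality and Eq.~(\ref{ideal}). Using Eq.~(\ref{dim}) and $\langle F_{\rho_*}\rangle\to0$, and then letting $\Lambda\to\infty$, we find
\[
\liminf_{t\to\infty}\,t^{-2}\Big\langle\sum_iA_i\Big\rangle\ge
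\min_{|\phi|^2=\rho_*}\Big\{\frac{\langle\phi,h\phi\rangle-\cE(\rho_*)}{s}+\langle\phi,A\phi\rangle\Big\}.
\]
We show below that $\rho_*$ is either zero or strictly positive. The numerator therefore vanishes only when $\phi$ has constant phase. By compactness, the right side tends to $\langle\sqrt{\rho_*},A\sqrt{\rho_*}\rangle$ as $s\to0$. Replacing $A$ by $-A$ completes the proof of (II).

We can now find the critical number. Put $\Psi=\sqrt{\theta\rho}$ and $k=\|\Psi\|^2=N_0\epsilon$. Stationary points of $J$ satisfy the GPE
\begin{equation}
h\Psi-4\pi\Psi^3=\mu\Psi,\qquad \mu=(x-cz-m)/\kappa .
\label{gpe}
\end{equation}
Every positive solution of the GPE arises in this way for some $x$. We call it mechanically stable if $L=h-\mu-12\pi\Psi^2$ is positive definite on functions orthogonal to $\Psi$. Let $k_{\rm GP}$ be the supremum of $k$ over such solutions; numerically it is $0.575$ \cite{ruprecht}. Let $k_c(\theta)$ be the supremum of $k$ over the strict local minima of $J$ as $x$ varies, so that $N_c(T)=k_c/\epsilon$.

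(III) {\it A nonzero local minimum of $J$ is mechanically stable and has $\sigma\equiv-dk/d\mu\ge\kappa\theta$. Conversely, a mechanically stable solution with $\sigma>\kappa\theta$ is a strict local minimum. The function $k_c$ tends to $k_{\rm GP}$ as $\theta\to0$, decreases strictly up to $\theta_*=\sqrt{\pi/2}/\kappa$, and vanishes for $\theta\ge\theta_*$. In physical units the corresponding temperature is}
\begin{equation}
k_BT_*=1.395\,\hbar\omega\sqrt{\aho/|a|},
\label{Tstar}
\end{equation}
{\it and just below it}
\begin{equation}
N_c(T)=1.865\,\frac{\aho}{|a|}\Big(1-\frac{T}{T_*}\Big)\Big[1+O\Big(1-\frac T{T_*}\Big)\Big].
\label{slope}
\end{equation}

A nonzero local minimum solves Eq.~(\ref{gpe}) and is positive by the maximum principle. Positive decaying solutions of this equation are radial and strictly decreasing \cite{li}. The second-order change of $\theta J$ under $\Psi\to\Psi+\eta$ is
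\begin{equation}
\langle\eta,L\eta\rangle+\frac{2}{\kappa\theta}\langle\Psi,\eta\rangle^2 .
\label{hess}
\end{equation}
Suppose that this form is nonnegative. Then $L\ge0$ on $\Psi^\perp$, and since $L\Psi=-8\pi\Psi^3$, the operator $L$ has exactly one negative eigenvalue.

If a nonzero $\eta\perp\Psi$ had $\langle\eta,L\eta\rangle=0$, it would be a null vector of (\ref{hess}), so that $L\eta=0$. Differentiating the GPE gives $L(-\Psi')=r\Psi>0$ in the $l=1$ sector, so $L$ is positive for all $l\ge1$. Thus $\eta$ would be the second radial eigenfunction, with a single node $r_0$. It would be orthogonal to both $\Psi$ and $\Psi^3$, although $\eta\Psi[\Psi^2-\Psi(r_0)^2]$ has one sign. This contradiction proves mechanical stability.

For any mechanically stable solution $L$ is invertible, since a null vector and the negative mode would span a plane meeting $\Psi^\perp$. The solution therefore lies on a smooth branch, with $\partial_\mu\Psi=L^{-1}\Psi$ and $\sigma=-2\langle\Psi,L^{-1}\Psi\rangle$. We have $\sigma\ne0$ because $L$ is definite on $\Psi^\perp$. Writing $\eta=sL^{-1}\Psi+\eta_\perp$ with $\eta_\perp\perp\Psi$ turns (\ref{hess}) into
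\[
\langle\eta_\perp,L\eta_\perp\rangle+\frac{s^2\sigma}{2}\Big(\frac{\sigma}{\kappa\theta}-1\Big).
\]
Without the last term of (\ref{hess}) the same decomposition shows that $\sigma>0$, which is the Vakhitov-Kolokolov condition \cite{vk}. The full form is nonnegative precisely when $\sigma\ge\kappa\theta$, and positive definite when $\sigma>\kappa\theta$.

In the latter case the minimum is strict in the form norm of $h$. It is also strict in the $L^2$ norm of $\rho$. Indeed, if $\rho_n\to\rho$ with $J(\rho_n)\le J(\rho)$, compactness and lower semicontinuity force $\sqrt{\rho_n}\to\sqrt\rho$ in the form norm. This establishes the criterion (\ref{criterion}).

To locate the end of the curve, let $f=\Psi/\sqrt k$ and let $f_0$ be the oscillator ground state. The GPE gives
\[
\big[r^2f_0^2\,(f/f_0)'\big]'=-2r^2f_0f\,(\mu+4\pi\Psi^2).
\]
The last factor is decreasing and the right side integrates to zero, so $f/f_0$ decreases. Hence $f^2-f_0^2$ changes sign once, from positive to negative. Integrating it against $f^2+f_0^2$ and against $r^2$ yields
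\begin{equation}
4\pi\int f^4>4\pi\int f_0^4=\sqrt{2/\pi},\qquad \int r^2f^2<3/2 .
\label{narrow}
\end{equation}
Taking $\eta=\Psi$ in (\ref{hess}) shows that a local minimum has $4\pi\int f^4\le1/\kappa\theta$. There is therefore no metastable condensate for $\theta\ge\theta_*$.

For small $k$, perturbation theory about the simple eigenvalue of $f_0$ gives a unique, mechanically stable branch. The squared overlap of $f_0^3$ with the radial state of energy $2n$ is $(2\pi)^{-3}4^{-n}(3/2)_n/n!$, so
\[
\mu=-\sqrt{2/\pi}\,k-3qk^2+O(k^3),\qquad q=\frac1\pi\sum_{n\ge1}\frac{(3/2)_n}{4^n\,n!\,n}=0.1426 .
\]
The constant $q$ is known from the effective three-body interaction in a harmonic well \cite{johnson}. Thus $1/\sigma=\sqrt{2/\pi}+6qk+O(k^2)$, and $k_c>0$ for every $\theta<\theta_*$.

The remaining claims need a compactness bound. Let $E_{\rm kin}$ and $E_{\rm pot}$ be the kinetic and trap energies of $f$, and let $E_{\rm int}=2\pi k\int f^4$. Stationarity and stability under dilations give
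\[
2E_{\rm kin}-2E_{\rm pot}=3E_{\rm int},\qquad 8E_{\rm pot}\ge3E_{\rm int}.
\]
With Eq.~(\ref{narrow}), these bound all three energies, as well as $k$ and $\mu$. The GPE then bounds $\|hf\|$, so the mechanically stable solutions are precompact in the form norm.

For $\theta<\theta_*$ the value $k_c(\theta)$ is therefore attained by a solution for which (\ref{hess}) is nonnegative. That solution is mechanically stable and has $\sigma\ge\kappa\theta$. For $\theta'<\theta$, both it and its neighbours of larger $k$ satisfy $\sigma>\kappa\theta'$, so $k_c(\theta')>k_c(\theta)$. Each mechanically stable solution satisfies the criterion for small $\theta$, so $k_c\to k_{\rm GP}$ as $\theta\to0$. As $\theta\to\theta_*$, compactness and the strict inequality in Eq.~(\ref{narrow}) force all local minima onto the branch of small $k$. Solving $\sigma=\kappa\theta$ there gives Eq.~(\ref{slope}), with coefficient $\sqrt{2/\pi}/3q=1.865$. This proves (III).

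The isolation of the gas matters most near the threshold. Follow a minimum with $\sigma>\kappa\theta$ as $z$ varies at fixed $N$. Equations (\ref{J}) and (\ref{gpe}) give
\[
\frac{dJ}{dz}=\frac{z}{12\zeta_4}-c\mu,\qquad \frac{d\mu}{dz}=\frac{c}{\sigma/\theta-\kappa}.
\]
The temperature defined by the limiting entropy (\ref{entropy}) is $T=t+dJ/dz+o(1)$. The corresponding heat capacity is
\begin{equation}
\frac{dE}{dT}=12\zeta_4\,t^3\,\frac{\sigma-\kappa\theta}{\sigma-\zeta_2\theta}.
\label{heat}
\end{equation}
It is negative for $\kappa\theta<\sigma<\zeta_2\theta$. It is also of order $N$, although the condensate contains only of order $N^{2/3}$ atoms. Removing energy enlarges the condensate and lowers $\mu$, and the remaining cloud must then be hotter to hold its atoms.

At every $T<T_*$ the branch starting from $k=0$ enters this window before it loses stability. The argument below Eq.~(\ref{narrow}), with $\kappa\theta$ replaced by $\sigma$, gives $\sigma<\sqrt{\pi/2}$. Hence above $\sqrt{\kappa/\zeta_2}\,T_*=0.626\,T_*$ every condensate satisfying Eq.~(\ref{criterion}) has negative heat capacity. Such states are not thermodynamically stable in contact with a heat bath, yet by Eq.~(\ref{life}) they live for exponentially long times in isolation.

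This mechanism differs from the one in Ref.~\cite{davis}. There the mean field of the cloud tightens the trap until the $l=0$ mode goes soft. In the limit (\ref{limit}) the mean field $W$ drops out, and metastability is lost while that mode is still stiff. For $^7$Li, with $a=-27.3$ Bohr radii and a trap frequency of 150 Hz, Eq.~(\ref{Tstar}) gives $T_*=465$ nK. This is about one sixteenth of the mechanical estimate of Ref.~\cite{mueller}. At 400 nK the leading term of Eq.~(\ref{slope}) gives $N_c\approx560$, against the HFB-Popov value of 1016. These numbers are only indicative. We have not estimated the corrections at finite $t$, and the exponent $Bt$ need not be large for these parameters. The limit is approached by reducing $|a|$ at fixed $|a|T^2$.

In conclusion, we have obtained the entropy of an isolated attractive Bose gas from its many-body Hamiltonian, and have shown that the strict local maxima are exponentially long-lived. The resulting critical number decreases strictly with temperature and vanishes at a temperature proportional to $|a|^{-1/2}$. It is independent of the shape and range of the interaction within the class considered, and the states close to it have negative heat capacity.

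Two restrictions remain. The condition $b\gg t^{-1/5}$ keeps the interaction range above the thermal wavelength, so the proof does not cover a true atomic potential. Also, above $N_c(T)$ we have shown that there is no entropy barrier, but we have not bounded the time needed to leave the state. The mechanical thresholds of Refs.~\cite{davis,mueller} may still apply on times too short for collisions to exchange atoms with the cloud.

\end{document}
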